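# A No-go Theorem for Layering Effects over Probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The product of a Markov chain (MC) and an automaton has two layers of branching: a probabilistic layer $\mathcal D$ and a layer $F$ from the automaton. Kori and Watanabe showed that, for nondeterministic automata, no coalgebraic product satisfying their correctness criterion merges the two layers into an MC. They asked how this relates to no-go theorems for distributive laws of monads.

In this paper we show that both kinds of obstruction follow from one rigidity property of the monad $\mathcal D$ of discrete distributions. Our main result is a no-go theorem for *all* finitary functors and *all* monad structures: if $F$ is finitary and $F\mathcal D$ is a monad, then $F$ is polynomial. Moreover, every such monad structure is built from a distributive law of $\mathcal D$ over the functor $F$, and such a law exists if and only if $F$ is polynomial. The proof rests on a classification of the natural product constructions with values in $F\mathcal D$.

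Second, we give an obstruction for the opposite order $\mathcal DF$, valid for arbitrary set functors and also for finitely supported distributions. It excludes every monad structure on distributions over sets, over free groups and over free lattices.

## 1 Introduction

Model checking of an MC against an automaton usually starts by forming a product. In the coalgebraic framework of Watanabe et al. [20], a product construction is a natural transformation that combines one step of the system with one step of the specification. Kori and Watanabe [10] proved that, under the correctness criterion of that framework, MCs and nondeterministic finite automata have no product MC. They also showed that multiset automata do have a weighted product with MCs.

If the two layers cannot be merged, one can try to keep both. For an automaton of branching type $F$, the product then has branching type $F\mathcal D$ or $\mathcal DF$. To compose its steps, as in Kleisli trace semantics [5], this composite must be a monad. The same question arises whenever probability is combined with another computational effect.

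The standard tool is a *distributive law* [1], and the standard obstruction is Plotkin's counterexample for the powerset and distribution monads [19]. Zwart and Marsden [21] developed it into families of no-go theorems. However, the absence of a distributive law does not exclude a monad structure, since a multiplication on $F\mathcal D$ need not be related to the multiplications of its factors. As far as we know, this stronger conclusion has been reached only for particular functors, notably sets of distributions [2] and iterated powersets [9].

Our main result covers every finitary functor. Here $\mathcal D$ is the monad of countably supported distributions.

**Main theorem** (Thm. 13). *Let $F$ be finitary. If $F\mathcal D$ carries any monad structure, then $FX\cong\coprod_s X^{n_s}$ for some natural numbers $n_s$, naturally in non-empty $X$.*

Thus a finitary effect on top of probability can have no non-trivial symmetric operation and no cancellation of variables. The conclusion is sharp in the sense that every polynomial functor is a summand of a finitary $F$ for which $F\mathcal D$ is a monad (Prop. 15). Tbl. 1 lists some instances.

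**Table 1.** Existence of a monad structure. The negative entries follow from Cor. 14 and Cor. 19. The positive ones are known [13, 17].

| $F$ | $F\mathcal D$ | $\mathcal DF$ |
|---|---|---|
| exceptions $(\_)+1$ | yes | yes |
| multisets $\mathcal M$ | no | yes |
| finite powerset $\mathcal P_{\mathrm f}$ | no | no |
| free groups, abelian groups, rings | no | no |
| free lattices, Boolean algebras | no | no |
| non-negative real weights | no | ? |

The proof relies on a characterisation of natural transformations out of $\mathcal D$ (Thm. 6). It implies, for example, that the natural transformations $\mathcal D^n\Rightarrow F\mathcal D$ correspond to the elements of $F\mathcal D\mathbf n$. No continuity is assumed. We derive a locally affine form from naturality alone, and then use the connectedness of the simplex.

Our contributions are the following.

- We classify the natural product constructions of an MC and an arbitrary branching type with values in $F\mathcal D$ (Cor. 10).
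- We prove that $\mathcal D$ distributes over a finitary functor exactly when the functor is polynomial (Thm. 12).
- We prove the no-go theorem, with a normal form for all monad structures on $F\mathcal D$ (Thm. 13).
- We prove a no-go theorem for the opposite order (Thm. 18).

**Structure.** In §2 we recall variables and polynomial functors. In §3 we characterise natural transformations out of $\mathcal D$. We apply the characterisation to distributive laws in §4 and to monad structures in §5. In §6 we treat the order $\mathcal DF$. We discuss related work in §7 and conclude in §8.

**Notation.** We work on the category of *non-empty* sets. Every set functor other than the constant $\emptyset$ restricts to it, and so does every monad. Our no-go results therefore apply to monads on all sets.

The unit and multiplication of $\mathcal D$ are $\delta$ and $\mu$, and $\mathcal D_{\mathrm f}$ is the submonad of finitely supported distributions. For a monad $S$, we write $\eta^S$ and $\mu^S$ for its structure and $k^\#$ for Kleisli extension. We put $(\nu\otimes\alpha)(x,y)=\nu(x)\alpha(y)$ and $\mathbf n=\{1,\dots,n\}$. For $t\in FX$ and $f\colon X\to Y$, we write $t[f]$ for $Ff(t)$.

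## 2 Preliminaries

A functor $F$ is *finitary* if each $t\in FX$ lies in the image of $FA$ for some finite $A\subseteq X$. We think of $t$ as a term and of $t[f]$ as a substitution instance.

**Definition 1 (variable, shape).** Let $t\in FX$ and $x\in X$. Let $j\colon X\to X+\{*\}$ be the inclusion, and let $j_x$ agree with $j$ except that $j_x(x)=*$. We call $x$ a *variable* of $t$ if $t[j]\ne t[j_x]$, and write $\operatorname{var}(t)$ for the set of variables.

The *shape* of $t$ is $t[!]\in F\mathbf 1$. The elements of shape $s$ form a subfunctor $F_s$. For $x\in X$, we write $s[x]$ for the image of $s$ along $x\colon\mathbf 1\to X$.

The following facts are standard; see App. A.1 for the proof.

**Lemma 2.** *Let $F$ be finitary, $t,t'\in FX$, and $f,g\colon X\to Y$.*

1. *The set $\operatorname{var}(t)$ is finite. If $f$ and $g$ agree on it, then $t[f]=t[g]$.*
2. *We have $\operatorname{var}(t[f])\subseteq f(\operatorname{var}(t))$, with equality if $f$ is injective on $\operatorname{var}(t)$.*
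3. *If $f$ is injective on $\operatorname{var}(t)\cup\operatorname{var}(t')$ and $t[f]=t'[f]$, then $t=t'$.*

By the first item, it suffices to specify a substitution on the variables. The inclusion in the second item can be strict, as when $xy^{-1}$ becomes $xx^{-1}$ in a free group. Such vanishing variables are the main difficulty in treating arbitrary finitary functors.

**Definition 3 (polynomial functor).** A functor $F$ is *polynomial* if each $F_s$ is isomorphic to $(\_)^{n_s}$ for some $n_s\in\mathbb N$, called the *arity* of $s$. The set of shapes may be infinite.

**Example 4.** Polynomial functors have the following three properties.

1. An element of $F\mathbf 2$ that is fixed by the swap has no variables.
2. We always have $\operatorname{var}(t[f])=f(\operatorname{var}(t))$.
3. The number of variables is bounded on each shape.

For a commutative monoid $A$, let $F_AX$ be the set of finitely supported maps $X\to A$, as in [10]. If $a\in A$ is non-zero, then $(a,a)\in F_A\mathbf 2$ violates the first property. Free rings, lattices and Boolean algebras also violate it. Free groups violate the second property, and free idempotent monoids violate the third.

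**Definition 5 (distributive law).** A natural transformation $\rho\colon\mathcal DF\Rightarrow F\mathcal D$ is *unital* if $\rho\circ\delta_F=F\delta$. It is a *distributive law* of $\mathcal D$ over the functor $F$ if, in addition,
$$\rho\circ\mu_F=F\mu\circ\rho_{\mathcal D}\circ\mathcal D\rho.$$

Distributive laws correspond to liftings of $F$ to the category of $\mathcal D$-algebras [6].

## 3 Natural Transformations out of the Distribution Functor

Throughout this section, $F$ is finitary. We aim at the following result.

**Theorem 6 (rigidity).** *Let $Y$ be a set, and let $U\colon\mathcal DX\to F\mathcal D(X\times Y)$ be natural in $X$. There is a unique $V\in F\mathcal DY$ such that*
$$U(\nu)=V[\alpha\mapsto\nu\otimes\alpha]\qquad\text{for all }X\text{ and }\nu\in\mathcal DX.$$
*In particular, $U$ is determined by its component at $\mathbf 1$.*

Fix such a $U$. For $f\colon X\to X'$, we write $f\nu$ and $f\alpha$ for the pushforwards along $f$ and $f\times\mathrm{id}_Y$. Naturality then reads
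$$U(f\nu)=U(\nu)[\alpha\mapsto f\alpha].\tag{1}$$
Note that the variables of $U(\nu)$ are distributions on $X\times Y$.

### 3.1 Local Form

We first show that, outside a finite set, the variables of $U(\nu)$ see only the masses of $\nu$.

**Lemma 7.** *For each $\nu\in\mathcal DX$ there is a finite $M\subseteq X$ with the following property. If $A,B\subseteq X\setminus M$ and $\nu(A)=\nu(B)$, then*
$$\alpha(A\times\{y\})=\alpha(B\times\{y\})\qquad\text{for all }\alpha\in\operatorname{var}(U(\nu))\text{ and }y\in Y.$$

*Proof.* The set $E=\operatorname{var}(U(\nu))$ is finite. Choose a finite $M$ such that distinct members of $E$ have distinct restrictions to $M\times Y$. Let $f_A\colon X\to M+\{0,1\}$ be the identity on $M$, equal to $1$ on $A$, and equal to $0$ elsewhere. Define $f_B$ likewise.

We have $f_A\nu=f_B\nu$, and both pushforward maps are injective on $E$. By (1) and Lem. 2.2,
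$$\{f_A\alpha\mid\alpha\in E\}=\{f_B\beta\mid\beta\in E\}.$$
If $f_A\alpha=f_B\beta$, then $\alpha$ and $\beta$ agree on $M\times Y$, so $\alpha=\beta$. Hence $f_A\alpha=f_B\alpha$ for each $\alpha\in E$. Evaluating at $(1,y)$ gives the claim. ∎

The next lemma lets a single countable distribution represent a continuum of finite ones.

**Lemma 8.** *Let $r\ge m\ge1$ and $c>0$. Suppose that $R$ consists of $r$ points of mass $c2^{-k}$ for each $k\ge0$. Every $b\in\mathbb R_{\ge0}^{\mathbf m}$ with the same total mass as $R$ is the pushforward of these masses along some map $R\to\mathbf m$.*

*Proof.* Regard $b(a)$ as the demand of colour $a$. Colour the points in order of increasing $k$, each time choosing a colour with the largest unmet demand.

The total unmet demand equals the mass of the uncoloured points. While a point of mass $c2^{-k}$ is being coloured, the lighter points alone weigh $rc2^{-k}\ge mc2^{-k}$. The largest unmet demand is therefore at least $c2^{-k}$. So the unmet demands stay non-negative, and they tend to $0$. ∎

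Fix $m\ge3$, and give the simplex $\mathcal D\mathbf m$ its Euclidean topology. Let $\mathbb A=\mathbb R^{\mathbf m\times Y}\times\mathbb R^Y$. For $q\in\mathcal D\mathbf m$, define
$$\mathrm{ev}_q\colon\mathbb A\to\mathbb R^{\mathbf m\times Y},\qquad \mathrm{ev}_q(\gamma,d)=\gamma+q\otimes d.$$
By Lem. 2, we may regard $F\mathcal D(\mathbf m\times Y)$ as a subset of $F(\mathbb R^{\mathbf m\times Y})$, and this does not change the variables of any element.

**Lemma 9.** *For each $p\in\mathcal D\mathbf m$ there are a neighbourhood $N$ of $p$ and an element $W\in F\mathbb A$ such that $U(q)=W[\mathrm{ev}_q]$ for all $q\in N$.*

*Proof.* Let $C=\operatorname{supp}(p)$. Choose $k_0$ such that $m2^{1-k_0}<p(a)$ for all $a\in C$. On the set
$$X=C+\{(a,k,i)\mid a\in C,\ k\ge k_0,\ i\in\mathbf m\},$$
define $\nu(a,k,i)=2^{-k}$ and $\nu(a)=p(a)-m2^{1-k_0}$. The map $f_0\colon X\to\mathbf m$ that sends $a$ and $(a,k,i)$ to $a$ satisfies $f_0\nu=p$.

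Take $M$ from Lem. 7, and choose $\ell\ge k_0$ such that $R=\{(a,k,i)\mid k\ge\ell\}$ is disjoint from $M$. Let $\alpha$ be a variable of $U(\nu)$. We apply Lem. 7 within $R$, first to two points of equal mass, and then to one point and two points of half its mass. This gives a vector $d_\alpha\in\mathbb R^Y$ such that
$$\alpha(x,y)=\nu(x)\,d_\alpha(y)\qquad\text{for }x\in R,\ y\in Y.\tag{2}$$

Let $p^-$ and $\alpha^-$ be the pushforwards along $f_0$ of the restrictions of $\nu$ to $X\setminus R$ and of $\alpha$ to $(X\setminus R)\times Y$. We have $p^-(a)<p(a)$ for $a\in C$, and $p^-(a)=0$ otherwise. Hence $N=\{q\in\mathcal D\mathbf m\mid q\ge p^-\}$ is a neighbourhood of $p$.

Let $q\in N$. By Lem. 8 for $b=q-p^-$, there is a map $f\colon X\to\mathbf m$ that agrees with $f_0$ outside $R$ and satisfies $f\nu=q$. By (2),
$$f\alpha=\alpha^-+(q-p^-)\otimes d_\alpha=\mathrm{ev}_q(\alpha^--p^-\otimes d_\alpha,\ d_\alpha).$$
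The pair on the right does not depend on $q$. By (1), the element
$$W=U(\nu)[\alpha\mapsto(\alpha^--p^-\otimes d_\alpha,\ d_\alpha)]$$
is as required. ∎

### 3.2 Global Form

*Proof of Thm. 6.* Uniqueness follows by taking $X=\mathbf 1$. For existence, we first keep $m\ge3$ fixed.

*Step 1: one element $W$ works on the whole simplex.* Two distinct pairs $(\gamma,d)$ and $(\gamma',d')$ have the same value under $\mathrm{ev}_q$ for at most one $q$. Indeed, equality means $q\otimes(d-d')=\gamma'-\gamma$. This is impossible if $d=d'$, and otherwise it determines $q$.

So on any finite subset of $\mathbb A$, the map $\mathrm{ev}_q$ is injective for all but finitely many $q$. By Lem. 2.3, if $W[\mathrm{ev}_q]=W'[\mathrm{ev}_q]$ for infinitely many $q$, then $W=W'$.

It follows that the element $W$ in Lem. 9 is uniquely determined by $p$ and is locally constant in $p$. Since the simplex is connected, a single $W$ satisfies $U(q)=W[\mathrm{ev}_q]$ for all $q\in\mathcal D\mathbf m$.

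*Step 2: each variable $(\gamma,d)$ of $W$ has $\gamma=0$.* Let $a\in\mathbf m$. The face $\{q\mid q(a)=0\}$ is infinite because $m\ge3$. Choose $q$ on this face such that $\mathrm{ev}_q$ is injective on $\operatorname{var}(W)$. Then $\gamma+q\otimes d$ is a variable of $U(q)$.

By (1) for the inclusion $\mathbf m\setminus\{a\}\to\mathbf m$, every variable of $U(q)$ vanishes on $\{a\}\times Y$. Hence so does $\gamma$. As $a$ was arbitrary, $\gamma=0$. Since $q\otimes d$ is a distribution, we also get $d\in\mathcal DY$.

Put $V=W[(\gamma,d)\mapsto d]\in F\mathcal DY$. The required formula now holds on $\mathcal D\mathbf m$. Pushing it forward along $\mathbf m\to\mathbf 1$ shows that $V$ is the value of $U$ at $\mathbf 1$. In particular, $V$ does not depend on $m$.

*Step 3: arbitrary $X$.* Let $\nu\in\mathcal DX$. The elements $U(\nu)$ and $V[\alpha\mapsto\nu\otimes\alpha]$ have finitely many variables altogether. Choose $f\colon X\to\mathbf m$, with $m\ge3$, whose pushforward is injective on these variables. Both elements are sent to $U(f\nu)$, so they are equal by Lem. 2.3. ∎

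### 3.3 Product Constructions

Leaving out labels and termination, a coalgebraic product of an MC with a branching type $G$ is a natural transformation out of $\mathcal DX\times GY$ [10, 20]. We can now describe all those with values in $F\mathcal D(X\times Y)$.

**Corollary 10 (classification of products).** *Let $G$ be any functor. The natural transformations $\lambda\colon\mathcal DX\times GY\to F\mathcal D(X\times Y)$ correspond bijectively to the natural transformations $\theta\colon G\Rightarrow F\mathcal D$, via*
$$\lambda(\nu,g)=\theta(g)[\alpha\mapsto\nu\otimes\alpha].$$

*Proof.* Let $\theta$ be the component of $\lambda$ at $X=\mathbf 1$, and apply Thm. 6 to each $\lambda(\_,g)$. Conversely, the formula is natural for every $\theta$. ∎

Every such product thus translates the automaton first, without looking at the MC, and then runs the two independently. For $F=\mathrm{id}$, a product MC exists exactly when some $G\Rightarrow\mathcal D$ exists. There is none for $G=\mathcal P_{\mathrm f}$ [10].

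The following form of rigidity is the one suited to monads.

**Corollary 11.** *For every functor $G$, the map*
$$\mathrm{Nat}(G\mathcal D,F\mathcal D)\to\mathrm{Nat}(G,F\mathcal D),\qquad\varphi\mapsto\varphi\circ G\delta,$$
*is a bijection, with inverse $\theta\mapsto F\mu\circ\theta_{\mathcal D}$.*

*Proof.* Naturality gives $F\mu\circ\theta_{\mathcal D}\circ G\delta=\theta$. It remains to show that $\varphi\circ G\delta$ determines $\varphi_X(g)$ for each $g\in G\mathcal DX$.

Suppose first that $X$ is finite, and put $Y=\mathcal DX$. The family
$$U(\nu)=\varphi_{J\times Y}\big(g[\alpha\mapsto\nu\otimes\delta_\alpha]\big),\qquad\nu\in\mathcal DJ,$$
is natural in $J$, and its value at $\mathbf 1$ is $(\varphi\circ G\delta)_Y(g)$. By Thm. 6, this value determines $U$.

By Lem. 8, there is a countable distribution $\nu\in\mathcal DJ$ of which every $\alpha\in\mathcal DX$ is a pushforward. So there is $h\colon J\times Y\to X$ with $\mathcal Dh(\nu\otimes\delta_\alpha)=\alpha$ for all $\alpha$. Then $\varphi_X(g)=U(\nu)[\mathcal Dh]$.

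For arbitrary $X$, suppose $\varphi\circ G\delta=\psi\circ G\delta$. Choose a map $f$ from $X$ to a finite set such that $\mathcal Df$ is injective on the variables of $\varphi_X(g)$ and $\psi_X(g)$. The finite case and Lem. 2.3 give $\varphi_X(g)=\psi_X(g)$. ∎

For $G=(\_)^n$, the Yoneda lemma now yields $\mathrm{Nat}(\mathcal D^n,F\mathcal D)\cong F\mathcal D\mathbf n$, as announced in §1.

## 4 Distributive Laws and Polynomial Functors

Distributive laws $\mathcal DF\Rightarrow F\mathcal D$ are the input of the generalised determinisation of coalgebras $X\to F\mathcal DX$ [6]. We determine exactly when they exist.

**Theorem 12 (existence of distributive laws).** *For a finitary functor $F$, the following are equivalent.*

1. *There is a unital natural transformation $\mathcal DF\Rightarrow F\mathcal D$.*
2. *There is a distributive law of $\mathcal D$ over $F$.*
3. *The functor $F$ is polynomial.*

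*Proof.* The implication $2\Rightarrow1$ is trivial.

$3\Rightarrow2$. Well-order the shapes so that their arities are non-decreasing. For a $\mathcal D$-algebra $A$, define mixtures in $FA$ as follows. The shape of a mixture is the least shape $s$ that occurs with positive probability. For $i\le n_s$, its $i$-th entry is the mixture in $A$ of the $i$-th entries of all the elements that occur. These entries exist by the choice of the order.

Minima and mixtures in $A$ are both unital and associative, so $FA$ is a $\mathcal D$-algebra. The functor $F$ clearly sends homomorphisms to homomorphisms. This gives a lifting of $F$, and hence a distributive law.

$1\Rightarrow3$. Let $\rho$ be unital. We proceed in three steps.

*Step 1: instances of one element are mixed variable by variable.* For $t\in FY$, the family
$$U(\nu)=\rho\Big(\sum_{x}\nu(x)\,\delta_{t[y\mapsto(x,y)]}\Big)$$
is natural, and its value at $\mathbf 1$ is $t[\delta]$. By Thm. 6, $U(\nu)=t[y\mapsto\nu\otimes\delta_y]$. Take $\nu=(p,1-p)$, and push forward along the map $\mathbf 2\times Y\to X$ given by two maps $f,f'\colon Y\to X$. We obtain
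$$\rho\big(p\,\delta_{t[f]}+(1-p)\,\delta_{t[f']}\big)=t\big[y\mapsto p\,\delta_{f(y)}+(1-p)\,\delta_{f'(y)}\big].\tag{3}$$

*Step 2: countably many elements of one shape have a common cover.* We say that $u$ *covers* $t$ if $t=u[f]$ for some $f$. Let $t_j\in F_sY_j$ for $j\ge1$. Put $X=\coprod_jY_j$, with coprojections $\mathrm{in}_j$, and let
$$u=\rho\Big(\sum_{j\ge1}2^{-j}\,\delta_{t_j[\mathrm{in}_j]}\Big)\in F\mathcal DX.$$
Fix $j$, and let $h\colon X\to Y_j+\{*\}$ send all other summands to $*$. For $i\ne j$, the element $t_i[\mathrm{in}_i]$ is sent to $s[*]$, which is also the instance $t_j[y\mapsto *]$. By naturality and (3),
$$u[\mathcal Dh]=t_j\big[y\mapsto2^{-j}\delta_y+(1-2^{-j})\delta_*\big].$$
The substitution on the right is injective, so it has a left inverse. Hence $u$ covers $t_j$.

*Step 3: each $F_s$ is a power.* By Lem. 2.2, a cover of $t$ has at least as many variables as $t$. By Step 2, the number of variables is therefore bounded on $F_s$. Choose $g\in F_sY$ with the largest number of variables, and consider the natural map
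$$X^{\operatorname{var}(g)}\to F_sX,\qquad f\mapsto g[f].$$

To see that it is surjective, let $t\in F_sX$, and let $u$ cover both $t$ and $g$, say $g=u[h]$. Since $u$ has no more variables than $g$, the map $h$ is injective on $\operatorname{var}(u)$. Substituting a left inverse shows that $g$ covers $u$. Hence $g$ covers $t$.

To see that it is injective, suppose $g[f]=g[f']$. In $F(Y+X)$, mix this element with $g$ itself, with equal weights. By (3),
$$g\big[y\mapsto\tfrac12\delta_y+\tfrac12\delta_{f(y)}\big]=g\big[y\mapsto\tfrac12\delta_y+\tfrac12\delta_{f'(y)}\big].$$
Both substitutions are injective, so by Lem. 2.2 they have the same image on $\operatorname{var}(g)$. Each distribution in this image determines $y$. Thus $f$ and $f'$ agree on $\operatorname{var}(g)$. ∎

## 5 Monad Structures on $F\mathcal D$

We are ready for the main result. Note that $F$ is not assumed to be a monad, and that the monad structure on $F\mathcal D$ is not assumed to be related to that of $\mathcal D$.

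**Theorem 13 (no-go theorem and normal form).** *Let $F$ be finitary, and suppose that $S=F\mathcal D$ carries a monad structure.*

1. *The functor $F$ is polynomial.*
2. *There are a shape $e\in F\mathbf 1$, a distributive law $\rho\colon\mathcal DF\Rightarrow F\mathcal D$ and a natural transformation $\sigma\colon FF\Rightarrow F\mathcal D$ such that $\eta^S(x)=e[\delta_x]$ and $\mu^S$ is the composite*
$$F\mathcal DF\mathcal D\xrightarrow{F\rho_{\mathcal D}}FF\mathcal D\mathcal D\xrightarrow{FF\mu}FF\mathcal D\xrightarrow{\sigma_{\mathcal D}}F\mathcal D\mathcal D\xrightarrow{F\mu}F\mathcal D.$$

*Proof.* Since $S\mathbf 1\cong F\mathbf 1$, the Yoneda lemma gives a shape $e$ with $\eta^S(x)=e[\delta_x]$. Define $\iota\colon\mathcal D\Rightarrow S$ by $\iota(\nu)=e[\nu]$, so that $\iota\circ\delta=\eta^S$. We further define
$$a=\mu^S\circ\iota_S\colon\mathcal DS\Rightarrow S,\qquad\rho=a\circ\mathcal DF\delta,$$
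$$b=\mu^S\circ F\delta_S\colon FS\Rightarrow S,\qquad\sigma=b\circ FF\delta.$$

1) We have $a\circ\delta_S=\mu^S\circ\eta^S_S=\mathrm{id}$. Hence $\rho$ is unital, and $F$ is polynomial by Thm. 12.

2) By Cor. 11, for $G=\mathcal DF$ and for $G=FF$,
$$a=F\mu\circ\rho_{\mathcal D},\qquad b=F\mu\circ\sigma_{\mathcal D}.\tag{4}$$
The law $\mu^S\circ S\eta^S=\mathrm{id}$ and naturality give
$$a\circ\mathcal D\iota\circ\mathcal D\delta=\iota=\iota\circ\mu\circ\mathcal D\delta,\qquad b\circ F\iota\circ F\delta=F\delta.$$
By Cor. 11, for $G=\mathcal D$ and for $G=F$, we can cancel $\mathcal D\delta$ and $F\delta$:
$$a\circ\mathcal D\iota=\iota\circ\mu,\qquad b\circ F\iota=\mathrm{id}.\tag{5}$$

The first equation in (5) says that $\iota$ is a monad morphism. So $a$ makes each $SX$ a $\mathcal D$-algebra, and $a\circ\mu_S=a\circ\mathcal Da$. Precomposing with $\mathcal D\mathcal DF\delta$ and using (4), we obtain $\rho\circ\mu_F=F\mu\circ\rho_{\mathcal D}\circ\mathcal D\rho$. Thus $\rho$ is a distributive law.

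Finally, associativity of $\mu^S$ gives $\mu^S\circ b_S=b\circ F\mu^S$. With the second equation in (5),
$$\mu^S=\mu^S\circ b_S\circ F\iota_S=b\circ F\mu^S\circ F\iota_S=b\circ Fa.$$
Substituting (4) yields the stated composite. ∎

The second statement says that Beck's formula for a composite monad [1] is forced, with one relaxation: the multiplication $\sigma$ of $F$ may take values in $F\mathcal D$. This is the form of the wreath products of Lack and Street [11].

**Corollary 14.**

1. *For a commutative monoid $A$, the functor $F_A\mathcal D$ has a monad structure if and only if $A$ is trivial.*
2. *There is no monad structure on $F\mathcal D$ when $F$ is the functor of free groups, rings, lattices, Boolean algebras or idempotent monoids.*
3. *If $F$ is finitary and $F\mathbf 1$ is a singleton, then $F\mathcal D$ has a monad structure if and only if $F\cong(\_)^n$ for some $n\in\mathbb N$.*

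*Proof.* The negative statements follow from Thm. 13 and Example 4. For the positive ones, $(\mathcal D(\_))^n$ is a product of monads. ∎

### 5.1 Sharpness

Thm. 13 restricts the components $F_s$ as far as possible.

**Proposition 15.** *A functor is polynomial if and only if it is a coproduct summand of a finitary functor $F$ such that $F\mathcal D$ has a monad structure.*

See App. A.2 for the proof. The next example shows that both size hypotheses of Thm. 13 are needed.

**Example 16.** Let $FX=X+\big((0,1)\times X\times\mathcal DX\big)+\mathcal DX$. This functor is not polynomial. However, conditioning on the two summands gives $F\mathcal DX\cong\mathcal D(X+\mathcal DX)$, which is a monad (App. A.3). So we cannot drop the assumption that $F$ is finitary.

The same construction works with $\mathcal D_{\mathrm f}$ throughout, and then $F$ is finitary. So we cannot replace $\mathcal D$ by $\mathcal D_{\mathrm f}$ either.

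For finite supports, the no-go theorem does hold under a boundedness assumption. It is satisfied, for instance, by the multiset functor.

**Proposition 17 (finite supports).** *Let $F$ be finitary, with a bounded number of variables on each shape. If $F\mathcal D_{\mathrm f}$ has a monad structure, then $F$ is polynomial.*

*Proof.* As in Thm. 13, we obtain a unital $\rho\colon\mathcal D_{\mathrm f}F\Rightarrow F\mathcal D_{\mathrm f}$. Let $t\in F_sY$, and define $U$ as in Step 1 of the proof of Thm. 12. Let $\nu$ be uniform on $\mathbf n$, where $n$ is even and exceeds the bound for $s$.

The element $U(\nu)$ has shape $s$, and its set of variables is invariant under the permutations of $\mathbf n$. A non-constant function on $\mathbf n$ has at least $n$ distinct rearrangements. Hence each variable is fixed by all permutations, and so has the form $\nu\otimes d$.

Projection to $Y$ is injective on such distributions. It sends both $U(\nu)$ and $t[y\mapsto\nu\otimes\delta_y]$ to $t[\delta]$, so these two elements are equal. This proves (3) for $p=\frac12$.

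Step 2 now applies to any two elements of the same shape, mixed with equal weights. Since boundedness is assumed, this is all that Step 3 needs. ∎

## 6 Monad Structures on $\mathcal DF$

In the opposite order, the MC moves first and the automaton branches afterwards. In this section $F$ is an arbitrary functor, and everything also holds with $\mathcal D_{\mathrm f}$ in place of $\mathcal D$. A monad $S$ is *non-trivial* if some $SX$ has two distinct elements. Its unit is then injective.

**Theorem 18 (no-go theorem for the opposite order).** *Suppose that $S=\mathcal DF$ is a non-trivial monad, and let $E\subseteq F\mathbf 1$ be the support of its unit at $\mathbf 1$. Then there is a transformation*
$$\prod_{e\in E}F_eY\to\mathcal DY$$
*that is natural in finite $Y$.*

*Proof.* Write $\eta^S(x)=\sum_{e\in E}w_e\,\delta_{e[x]}$. As $\eta^S$ is injective, there is $e_0\in E$ with $e_0[1]\ne e_0[2]$ in $F\mathbf 2$. Then $x\mapsto e_0[x]$ is injective on every set.

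Let $\xi=\frac13\sum_{i\in\mathbf 3}\eta^S(i)\in S\mathbf 3$. Given $t=(t_e)_e\in\prod_eF_eY$, define
$$\theta=\sum_ew_e\,\delta_{t_e}\in SY,\qquad\Theta=\big(y\mapsto\xi[i\mapsto(y,i)]\big)^{\#}(\theta)\in\mathcal DF(Y\times\mathbf 3).$$

Let $\pi\colon Y\times\mathbf 3\to\mathbf 3$ be bijective on each $\{y\}\times\mathbf 3$. The element $\xi$ is invariant under permutations, and $\theta[!]$ is the unit at $\mathbf 1$. Therefore
$$\Theta[\pi]=(y\mapsto\xi)^\#(\theta)=\xi.$$
In particular, $\Theta$ gives probability $w_{e_0}>0$ to the shape $e_0$. Fix $u$ of this shape in the support of $\Theta$. For every $\pi$ as above, $u[\pi]$ lies in the support of $\xi$, so it equals $e_0[i]$ for some $i\in\mathbf 3$.

For $a\in\mathbf 3^Y$, let $\chi_a\colon Y\times\mathbf 3\to\{0,1\}$ be the indicator of the graph of $a$. It factors through some $\pi$. Hence $u[\chi_a]=e_0[\varphi_u(a)]$ for a unique $\varphi_u(a)\in\{0,1\}$. If the graphs of $a,b,c$ partition $Y\times\mathbf 3$, then they are the three fibres of a single $\pi$, and so
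$$\varphi_u(a)+\varphi_u(b)+\varphi_u(c)=1.\tag{6}$$

We claim that $\varphi_u$ depends on exactly one coordinate. Fix $y\in Y$ and distinct $i,i'\in\mathbf 3$. For $r\in\mathbf 3^{Y\setminus\{y\}}$, put $\partial(r)=\varphi_u(i,r)-\varphi_u(i',r)$, where the first argument is the coordinate $y$.

Suppose that $r$ and $r'$ differ in every coordinate. The pair $(i,r),(i',r')$ and the pair $(i',r),(i,r')$ are completed to a partition by the same $c$. By (6), $\partial(r)=\partial(r')$. For any two tuples there is a third that differs from both in every coordinate, so $\partial$ is constant.

Hence $\varphi_u$ is a sum of functions of single coordinates. It takes at most two values, so at most one summand is non-constant. By (6), it is not constant. This proves the claim, and we write $j(u)\in Y$ for the coordinate.

We send $t$ to the distribution of $j(u)$, where $u$ is drawn from $\Theta$ conditioned on the shape $e_0$. For $f\colon Y\to Y'$, replacing each $t_e$ by $t_e[f]$ replaces $\Theta$ by $\Theta[f\times\mathrm{id}]$. Since $\varphi_{u[f\times\mathrm{id}]}(a)=\varphi_u(a\circ f)$, we have $j(u[f\times\mathrm{id}])=f(j(u))$. The transformation is therefore natural. ∎

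Recall that a *Mal'cev term* satisfies $\tau(x,y,y)=\tau(y,y,x)=x$, and that a *majority term* satisfies $\tau(x,x,y)=\tau(x,y,x)=\tau(y,x,x)=x$.

**Corollary 19.** *Let $T$ be a non-trivial monad with a semilattice operation, a Mal'cev term or a majority term. Then neither $\mathcal DT$ nor $\mathcal D_{\mathrm f}T$ has a monad structure. This applies to the full, finite and non-empty powerset monads, and to groups, abelian groups, rings, lattices and Boolean algebras.*

*Proof.* Let $IY\subseteq TY$ consist of the idempotent terms, that is, those with the shape of the unit of $T$. For each $e\in T\mathbf 1$, substituting $e[y]$ for each $y$ gives a natural transformation $I\Rightarrow T_e$. By Thm. 18, a monad structure would thus give a natural transformation $I\Rightarrow\mathcal D$ on finite sets. By naturality, it sends $\eta^T(x)$ to $\delta_x$.

A Mal'cev term would have weight $1$ on both its first and its third argument. A majority term would have weight $0$ on every argument. For a semilattice, symmetry forces $x\vee y\vee z$ and $x\vee y$ to be sent to uniform distributions, which is incompatible with identifying $y$ and $z$. Each case is a contradiction. ∎

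## 7 Related Work

Kori and Watanabe [10] characterise natural transformations $F_A\Rightarrow F_B$ for certain singly generated monoids $A$, and in several cases for the additive non-negative reals. Dahlqvist and Neves [2] characterise natural operations $T^n\Rightarrow T$ for several monads, including the distribution monad, where these are the convex combinations. For countable supports, Cor. 11 extends the latter result from the source $\mathcal D^n$ to any $G\mathcal D$, and from the target $\mathcal D$ to any $F\mathcal D$ with $F$ finitary. Cor. 10 and Thm. 18 also make precise the connection that Kori and Watanabe ask about: both product MCs and monad structures on $\mathcal DF$ require a natural transformation into $\mathcal D$.

Plotkin's counterexample [19] and the theorems of Zwart and Marsden [21] give sufficient conditions for the absence of distributive laws between monads. Purdy and Damato [16] study such laws for containers, and Karamlou and Shah [8] study directed containers over distribution monads. These two works assume that the functor is polynomial, whereas Thm. 12 derives it. On the positive side, laws can be constructed from preservation of equations [13, 14].

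Goncharov et al. [3] prove that an accessible functor has a Kleisli law over the powerset monad exactly when it preserves weak pullbacks. Like Thm. 12, their result plays a size bound on the functor against larger branching in the monad. It concerns a different monad and the other direction of distribution.

Monad structures were excluded for sets of distributions by Dahlqvist and Neves [2], and for iterated powersets by Klin and Salamanca [9]. Our passage from a monad structure to a unital transformation follows these works. Their theorems involve the full powerset functor as the outer layer, so they are not instances of Thm. 13.

Some further ingredients have classical models. Step 3 in the proof of Thm. 12 uses a generic element in the spirit of Joyal [7]. The combinatorial claim in Thm. 18 is a relative of the theorem of Greenwell and Lovász [4] on colourings of powers of complete graphs. Example 16 uses the semifree monad of Petrişan and Sarkis [15], and Prop. 15 uses the black-hole extension of Sokolova and Woracek [17].

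## 8 Conclusion

We have shown that a finitary functor can be layered over discrete probability only if it is polynomial, whichever monad structure is used. Every such monad structure is built from a distributive law. The same rigidity theorem classifies natural product constructions with MCs. For the opposite order, we have given an obstruction that needs no size assumption.

Two questions remain open. Although Prop. 15 shows that every polynomial functor occurs as a summand, we have not determined the polynomial functors $F$ for which $F\mathcal D$ itself is a monad. Also, Thm. 18 gives only a necessary condition, and we do not know whether monad structures on $\mathcal DF$ have a normal form.

## References

1. Beck, J.: Distributive laws. In: Seminar on Triples and Categorical Homology Theory, LNM 80 (1969)
2. Dahlqvist, F., Neves, R.: Compositional semantics for new paradigms: probabilistic, hybrid and beyond. arXiv:1804.04145 (2018)
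3. Goncharov, S., Hofmann, D., Nora, P., Schröder, L., Wild, P.: The only distributive law over the powerset monad is the one you know. arXiv:2602.13144 (2026)
4. Greenwell, D., Lovász, L.: Applications of product colouring. Acta Math. Acad. Sci. Hungar. 25 (1974)
5. Hasuo, I., Jacobs, B., Sokolova, A.: Generic trace semantics via coinduction. Log. Methods Comput. Sci. 3(4) (2007)
6. Jacobs, B., Silva, A., Sokolova, A.: Trace semantics via determinization. J. Comput. Syst. Sci. 81(5) (2015)
7. Joyal, A.: Foncteurs analytiques et espèces de structures. In: Combinatoire énumérative, LNM 1234 (1986)
8. Karamlou, A., Shah, N.: No go theorems: directed containers that do not distribute over distribution monads. In: LICS (2024)
9. Klin, B., Salamanca, J.: Iterated covariant powerset is not a monad. In: MFPS (2018)
10. Kori, M., Watanabe, K.: A no-go theorem for coalgebraic product construction. arXiv preprint (2025)
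11. Lack, S., Street, R.: The formal theory of monads II. J. Pure Appl. Algebra 175 (2002)
12. Manes, E.: Algebraic Theories. Springer (1976)
13. Manes, E., Mulry, P.: Monad compositions I: general constructions and recursive distributive laws. Theory Appl. Categ. 18 (2007)
14. Parlant, L., Rot, J., Silva, A., Westerbaan, B.: Preservation of equations by monoidal monads. In: MFCS (2020)
15. Petrişan, D., Sarkis, R.: Semialgebras and weak distributive laws. In: MFPS (2021)
16. Purdy, C., Damato, S.: Distributive laws of monadic containers. In: CALCO (2025)
17. Sokolova, A., Woracek, H.: Termination in convex sets of distributions. Log. Methods Comput. Sci. 14(4) (2018)
18. Trnková, V.: Some properties of set functors. Comment. Math. Univ. Carolinae 10 (1969)
19. Varacca, D., Winskel, G.: Distributing probability over non-determinism. Math. Struct. Comput. Sci. 16(1) (2006)
20. Watanabe, K., Junges, S., Rot, J., Hasuo, I.: A unifying approach to product constructions for quantitative temporal inference. Proc. ACM Program. Lang. 9(OOPSLA1) (2025)
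21. Zwart, M., Marsden, D.: No-go theorems for distributive laws. Log. Methods Comput. Sci. 18(1) (2022)

## A Omitted Proofs

### A.1 Proof of Lem. 2

The lemma is a form of Trnková's results on supports [18]; we give a direct proof.

1) Let $t$ come from $FA$, where $A\subseteq X$ is finite. Then $t[f]$ depends only on the restriction of $f$ to $A$, so $\operatorname{var}(t)\subseteq A$.

Suppose that $f$ and $g$ differ only at some $x\notin\operatorname{var}(t)$. Extend $f$ to $h\colon X+\{*\}\to Y$ by $h(*)=g(x)$. Then $t[f]=t[j][h]=t[j_x][h]=t[g]$. The general case follows by changing the values on $A\setminus\operatorname{var}(t)$ one at a time.

2) If $y\notin f(\operatorname{var}(t))$, then $j\circ f$ and $j_y\circ f$ agree on $\operatorname{var}(t)$. By the first item, $y$ is not a variable of $t[f]$.

If $f$ is injective on $\operatorname{var}(t)$, choose $r\colon Y\to X$ such that $r\circ f$ is the identity on $\operatorname{var}(t)$. Then $t=t[f][r]$, so $t[f]$ has at least as many variables as $t$. This gives equality.

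3) Choose $r$ such that $r\circ f$ is the identity on $\operatorname{var}(t)\cup\operatorname{var}(t')$. Then $t=t[f][r]=t'[f][r]=t'$. ∎

### A.2 Proof of Prop. 15

A summand of a polynomial functor is polynomial, so one direction follows from Thm. 13.

For the other, let $E$ be a non-empty well-ordered set. We make $\mathcal D(\_)+E$ a monad by giving its Kleisli extension [12]. For $k\colon X\to\mathcal DY+E$, the map $k^\#$ fixes $E$. It sends $\nu\in\mathcal DX$ to the least element of $E\cap k(\operatorname{supp}\nu)$ if this set is non-empty, and to $\sum_x\nu(x)k(x)$ otherwise.

For associativity we use a singleton $E=\{\bot\}$. In that case both $l^\#(k^\#\nu)$ and $(l^\#\circ k)^\#(\nu)$ are $\bot$ exactly when $k$ or $l$ returns $\bot$ with positive probability. Otherwise they agree by associativity of $\mathcal D$. Only this case is used below.

Consider the product monad $(\mathcal D(\_)+\{\bot\})^{\mathbb N}$. Take the sequences that are either constant with a value in $\mathcal DX$, or equal to $\bot$ in all but finitely many places. They include the unit, and they are closed under substitution:

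- Substituting into a sequence of the second kind keeps its entries $\bot$.
- Substituting into a constant sequence $\nu$ gives a sequence of the first kind if all the sequences substituted for $\operatorname{supp}\nu$ are of the first kind. Otherwise it gives one of the second kind.

So they form a submonad. Its functor is $F_0\mathcal D$, where
$$F_0X=X+\coprod_{A\subseteq\mathbb N\text{ finite}}X^A.$$
This functor has a shape of every arity.

To obtain arbitrarily many shapes, we adjoin a greatest element $\top$ to $E$ and use the black-hole construction once for each threshold. Inside the product monad $(\mathcal D(\_)+\{\bot\})^{E}$, take the families that equal one fixed distribution on an initial segment $\{i\mid i<e\}$, where $e\in E\cup\{\top\}$, and $\bot$ elsewhere. These give $|E|$ shapes of arity one, but they need not be closed under substitution. We therefore use the closed family constructed above, with $\mathbb N$ replaced by an arbitrary infinite set $P$. The same two checks apply, and the resulting functor $F_P$ has $|P|$ shapes of every positive arity.

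It remains to supply many shapes of arity $0$. For any set $C$, the exception monad transformer makes $\mathcal D((\_)+C)$ a monad. Conditioning on $X$ gives
$$\mathcal D(X+C)\cong\big(B\times\mathcal DX\big)+\mathcal DC,$$
where $B$ is the set of discrete measures on $C$ of total mass less than $1$. So this monad has the form $H_C\mathcal D$, where $H_C$ is polynomial and has at least $|C|$ shapes of arity $0$.

The product $(F_P\times H_C)\mathcal D$ is a monad. The functor $F_P\times H_C$ is polynomial and has at least $|C|$ shapes of every arity. Every polynomial functor is therefore a summand of it for a sufficiently large $C$. ∎

### A.3 Details of Example 16

Let $SX=\mathcal D(X+\mathcal DX)$. Let $c\colon SX\to\mathcal DX$ be the map that preserves mixtures and sends $\delta_{\mathrm{inl}(x)}$ to $\delta_x$ and $\delta_{\mathrm{inr}(\alpha)}$ to $\alpha$. Put $\eta^S(x)=\delta_{\mathrm{inl}(x)}$.

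For $k\colon X\to SY$, let $\bar k\colon\mathcal DX\to\mathcal DY$ be the Kleisli extension of $c\circ k$ in $\mathcal D$. Let $k^\#$ be the map that preserves mixtures and satisfies
$$k^\#(\delta_{\mathrm{inl}(x)})=k(x),\qquad k^\#(\delta_{\mathrm{inr}(\alpha)})=\delta_{\mathrm{inr}(\bar k(\alpha))}.$$

The two unit laws are immediate. We have $c\circ l^\#=\bar l\circ c$, and hence $\overline{l^\#\circ k}=\bar l\circ\bar k$. So $l^\#\circ k^\#$ and $(l^\#\circ k)^\#$ agree on Dirac distributions. Both preserve mixtures, so they are equal. ∎
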